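\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\Ge}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ical}{\mathcal{I}}
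\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title[Identifying magnetized anomalies of arbitrary shape]{Uniqueness and non-uniqueness in identifying magnetized anomalies of arbitrary shape using geomagnetic monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of conducting anomalies in the shell of the Earth from one record of the geomagnetic field, the core and its sources being unknown. We prove that the low-frequency part of the record determines the number and the shapes of the anomalies, and the permittivity, permeability and conductivity of each. The anomalies may be any separated Lipschitz bodies without cavities. The record is only required to have a nonzero electrostatic part, which can be checked from the data. We also prove that this requirement cannot be dropped: two different smooth anomalies, excited by suitable currents in the core, can produce the same nonzero field outside the Earth at every frequency.
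\end{abstract}

\maketitle

\section{Introduction}

The magnetic field of the Earth is sustained by currents in its core \cite{BPC}. A buried body with distinct electromagnetic properties distorts this field, and magnetic anomaly detection seeks to infer the body from the distortion. Deng, Li and Liu \cite{DLL1} formulated this task as an inverse problem for the Maxwell system. We begin by describing the model.

The core and the Earth are bounded $C^2$ domains $\Sigma_c\Subset\Sigma\subset\RR^3$, whose closures are diffeomorphic to a closed ball. We write $\Sigma_s:=\Sigma\setminus\overline{\Sigma_c}$ for the shell and $\Omega:=\RR^3\setminus\overline{\Sigma_c}$. In the absence of anomalies, $\Omega$ is insulating, with constant permeability $\mu_0$ and permittivity
\[
\Ge_b:=\Ge_s\chi(\Sigma_s)+\Ge_0\chi(\RR^3\setminus\Sigma).
\]
Here $\chi$ is the characteristic function, $\Ge_0>0$ is a constant, and $\Ge_s$ is a fixed positive Lipschitz function on $\overline{\Sigma_s}$.

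A \emph{configuration} is a finite, possibly empty, family $\Dscr=\{(D_l;\Ge_l,\mu_l,\sigma_l)\}_{l=1}^{l_0}$. The anomalies $D_l\Subset\Sigma_s$ are Lipschitz domains with connected boundaries and disjoint closures, and $\Ge_l,\mu_l,\sigma_l$ are positive constants. Put $D:=\bigcup_lD_l$. The set $\Omega\setminus\overline D$ is connected, since a path can be diverted along a collar of each $\p D_l$. The permittivity, permeability and conductivity in $\Omega$ are
\begin{equation}\label{eq:medium}
(\Ge,\mu,\sigma)=(\Ge_l,\mu_l,\sigma_l)\ \text{ in }D_l,\qquad
(\Ge,\mu,\sigma)=(\Ge_b,\mu_0,0)\ \text{ in }\Omega\setminus\overline D .
\end{equation}
The core has bounded parameters $\Ge_c,\mu_c,\sigma_c$, and it carries a bounded fluid velocity $\Bv$ and an impressed current $\bJ$, both extended by zero. After a Fourier transform in time, the electric and magnetic fields $\bE,\bH\in H_{loc}(\mathrm{curl})$ satisfy
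\begin{equation}\label{eq:maxwell}
\begin{cases}
\nabla\times\bE=i\omega\mu\bH,\qquad
\nabla\times\bH=(\sigma-i\omega\Ge)\bE+\sigma\mu\,\Bv\times\bH+\bJ,\smallskip\\
\lim_{|\Bx|\to\infty}\big(\sqrt{\mu_0}\,\bH\times\Bx-\sqrt{\Ge_0}\,|\Bx|\,\bE\big)=0 .
\end{cases}
\end{equation}

As nothing is known about the interior of the core, we impose \eqref{eq:maxwell} in $\Omega$ only. Fix a set of frequencies $\Ical\subset\RR_+$ accumulating at $0$; one sequence is enough. By a \emph{geomagnetic field} of $\Dscr$ we mean a family $(\bE,\bH)(\cdot,\omega)$, $\omega\in\Ical$, of solutions to \eqref{eq:medium}--\eqref{eq:maxwell} in $\Omega$ that stays bounded in $L^2_{loc}(\Omega)$ as $\omega\to0$. This is the usual low-frequency behaviour (cf.\ \cite{ABN,DLL1}), and it is automatic when the time-dependent fields belong to $L^1(\RR_+;L^2_{loc}(\Omega))$. As in \cite{DLL2}, let $\widetilde\Gamma$ be a connected closed analytic surface enclosing $\overline\Sigma$, with unit normal $\nu$, and let $\Gamma\subset\widetilde\Gamma$ be a nonempty open patch. The inverse problem is
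\begin{equation}\label{eq:ip}
\nu\times\bH(\Bx,\omega)\big|_{(\Bx,\omega)\in\Gamma\times\Ical}\longrightarrow\bigcup_{l=1}^{l_0}(D_l;\Ge_l,\mu_l,\sigma_l).
\end{equation}
In \cite{DLL1} the datum is $\bH-\bH_0$, where the anomaly-free field $\bH_0$ is common to the configurations being compared. Uniqueness for \eqref{eq:ip} therefore implies uniqueness for that problem. It also allows the sources to change between two surveys.

The existing results for this model concern small anomalies. In \cite[Theorems 4.1 and 4.2]{DLL1} one has $D_l=\delta B+\Bz_l$, with a common shape $B$, a given number of well separated centres $\Bz_l$, nonsingular polarization tensors, and $\delta\ll1$. The leading term in $\delta$ of the steady magnetic field yields the centres and, if $l_0=1$, the permeability. The permeabilities of several anomalies are left open there \cite[Remark 4.1]{DLL1}. Locations and material parameters of small anomalies were subsequently recovered for a magnetohydrodynamic model \cite{DLL2} and for varying anomalies \cite{DLT}, and a numerical locating scheme is given in \cite{CDGLL}. We refer to \cite{DLU} for a related low-frequency study of passive measurements. Conductors of general shape have been identified in eddy current models \cite{AH,CJ}, but from infinitely many controlled excitations.

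Our approach rests on the steady \emph{electric} field. It is contained in the magnetic data, because $\nabla_\Gamma\cdot(\nu\times\bH)=i\omega\Ge_0\,\nu\cdot\bE$ on $\Gamma$. We say that the record has an \emph{electrostatic part} if
\begin{equation}\label{eq:E}\tag{E}
\limsup_{\Ical\ni\omega\to0}\ \omega^{-1}\big\|\nabla_\Gamma\cdot(\nu\times\bH)(\cdot,\omega)\big\|_{L^2(\Gamma)}>0 .
\end{equation}
For a conducting core with a steady limit, \eqref{eq:E} fails only if the driving current satisfies infinitely many linear constraints (Proposition \ref{prop:E}). We prove the following.
\begin{enumerate}
\item Under \eqref{eq:E}, the data \eqref{eq:ip} determine the whole configuration (Theorem \ref{thm:main}). There is no further restriction on the number, size, shape, position or contrast of the anomalies.
\item In the regime of \cite{DLL1}, every nonzero record determines the number, the positions and all three parameters of all anomalies (Theorem \ref{thm:small}).
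\item For general shapes, uniqueness in \eqref{eq:ip} is false without \eqref{eq:E}, even if all frequencies are measured and the steady magnetic field is nonzero (Theorem \ref{thm:counter}).
\end{enumerate}

The idea of extracting a perfect conductor problem from multifrequency data was used by Ammari and Triki \cite{AT}, for one inclusion in impedance tomography with a known injected current. Our comparison of two families of perfect conductors is a variant of Schiffer's argument (see \cite{CK}). The parameters are obtained from an interior transmission problem. Its eigenvalues were shown to be discrete by Cakoni and Nguyen \cite{CN} under smoothness, contrast and impedance conditions. For constant parameters and low frequencies we dispense with these conditions. The counterexample uses the classical transformation operators of Sturm--Liouville theory \cite{Mar}.

Section \ref{sec:low} treats the low-frequency limit and Section \ref{sec:itp} the transmission problem. Uniqueness is proved in Section \ref{sec:unique} and non-uniqueness in Section \ref{sec:counter}. Section \ref{sec:end} states what remains open.

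\section{Low-frequency asymptotics of $\bE$ and $\bH$}\label{sec:low}

\subsection{Unique continuation}

\begin{lem}\label{le:ucp}
Let $O\subset\Omega$ be open and connected. Consider in $O$ a solution of $\nabla\cdot(\Ge_b\nabla u)=0$, or of the source-free Maxwell equations with $\omega>0$ and parameters $(\Ge_b,\mu_0,0)$. If it vanishes on a nonempty open subset, then it vanishes in $O$. Consequently, a solution of \eqref{eq:medium}--\eqref{eq:maxwell} in $\Omega$ that vanishes in some $D_l$ vanishes in $\Omega\setminus\overline D$.
\end{lem}

\begin{proof}
Away from $\p\Sigma$ the coefficient $\Ge_b$ is Lipschitz. There $u,\bH\in H^2_{loc}$, $|\Delta u|\le C|\nabla u|$ and $|\Delta\bH|\le C(|\bH|+|\nabla\bH|)$, so that the classical unique continuation principle \cite{Aro} applies. A solution vanishing on one side of $\p\Sigma$ in a small ball solves, in the whole ball, the equation whose coefficient is a Lipschitz extension from the other side. It therefore vanishes in the ball. This proves the first assertion. The second is the case $O=(\Omega\setminus\overline D)\cup\overline{D_l}$.
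\end{proof}

\subsection{The steady fields}

\begin{lem}\label{le:limit}
Let $(\bE,\bH)$ be a geomagnetic field of $\Dscr$. Every sequence in $\Ical$ tending to $0$ has a subsequence along which $\bE\to\nabla u$ and $\bH\to\nabla w$, weakly in $L^2_{loc}(\Omega)$ and locally uniformly outside $\overline\Sigma$. The function $u$ is continuous in $\Omega$ and constant on each $\overline{D_l}$, and
\begin{equation}\label{eq:weak}
\int_\Omega\Ge_b\nabla u\cdot\nabla\varphi=0
\end{equation}
for every compactly supported $\varphi\in H^1(\Omega)$ that is constant on each $D_l$. Moreover, $\nabla\cdot(\mu\nabla w)=0$ in $\Omega$, and $|\nabla u|+|\nabla w|=\Ocal(|\Bx|^{-3})$ at infinity.
\end{lem}

\begin{proof}
Take weak limits $\bE^{(0)},\bH^{(0)}$. Outside $\overline\Sigma$ the components of the fields solve the Helmholtz equation, so they converge locally uniformly with all derivatives. Since $\nabla\times\bE^{(0)}=0$ and $\Omega$ is simply connected, $\bE^{(0)}=\nabla u$ with $u\in H^1_{loc}(\Omega)$. For compactly supported $\varphi\in H^1(\Omega)$, the second Maxwell equation gives
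\begin{equation}\label{eq:div}
\int_D\sigma\bE\cdot\nabla\varphi=i\omega\int_\Omega\Ge\bE\cdot\nabla\varphi .
\end{equation}
Choose $\varphi=\bar u$ near $\overline D$ and let $\omega\to0$. This yields $\int_D\sigma|\nabla u|^2=0$. If instead $\varphi$ is constant on each $D_l$, the left side of \eqref{eq:div} is zero. Dividing by $\omega$ and passing to the limit, we get \eqref{eq:weak}. Thus $u$ solves a uniformly elliptic equation in $\Omega\setminus\overline D$ with constant values on the Lipschitz surfaces $\p D_l$, and it is continuous by \cite[Theorems 8.22 and 8.27]{GT}. Next, $\nabla\times\bH^{(0)}=\sigma\nabla u=0$ and $\nabla\cdot(\mu\bH^{(0)})=0$, which gives $w$.

The components of $\bE$ and $\bH$ satisfy the Sommerfeld condition, and hence Green's representation formula outside a fixed large sphere \cite{CK}. Passing to the limit in that formula shows that $|\nabla u|+|\nabla w|=\Ocal(|\Bx|^{-1})$. The spherical harmonic expansions of $u$ and $w$ therefore consist of a constant and decaying terms. Being curls outside $\overline\Sigma$, the fields $\bE$ and $\bH$ have zero flux through large spheres. So do their limits, and the terms of order $|\Bx|^{-1}$ in $u$ and $w$ are absent.
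\end{proof}

\begin{lem}\label{le:energy}
Let $u$ be as in Lemma \ref{le:limit}. Let $O$ be an open set with $\overline O\subset\Omega$, such that each $D_l$ is contained in $O$ or disjoint from it. If $u$ equals a constant $c$ on $\p O$, then $\nabla u=0$ in $O$. The same holds for $O=\Omega$ if $u\in H^1(\Sigma_s)$ has constant trace $c$ on $\p\Sigma_c$.
\end{lem}

\begin{proof}
The continuous function $u-c$ vanishes on $\p O$. Hence $(u-c)\chi(O)$ lies in $H^1_{loc}$ and has gradient $\chi(O)\nabla u$. It is constant on each $D_l$. Let $\eta\in C_c^\infty(\RR^3)$ equal $1$ near the origin, and take $\varphi=\eta(\Bx/R)(\bar u-\bar c)\chi(O)$ in \eqref{eq:weak} with $R$ large. When $O=\Omega$, this choice is allowed by density. Since $u$ is bounded at infinity and $\nabla u=\Ocal(|\Bx|^{-3})$, we obtain $\int_O\Ge_b\,\eta(\Bx/R)|\nabla u|^2=\Ocal(R^{-1})$. Now let $R\to\infty$.
\end{proof}

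\subsection{The electrostatic condition}

If $\p_\nu u=0$ on $\Gamma$, then $\p_\nu u=0$ on $\widetilde\Gamma$ by analyticity. Uniqueness for the exterior Neumann problem and Lemma \ref{le:ucp} then make $u$ constant in $\Omega$. Hence \eqref{eq:E} holds if and only if some limit $u$ in Lemma \ref{le:limit} is nonconstant. The next result expresses this in terms of the core.

\begin{prop}\label{prop:E}
Suppose that \eqref{eq:maxwell} holds in $\RR^3$, that $\inf\sigma_c>0$, and that $(\bE,\bH,\bJ)\to(\bE^{(0)},\bH^{(0)},\bJ^{(0)})$ in $L^2_{loc}(\RR^3)$ as $\omega\to0$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] condition \eqref{eq:E} fails;
\item[(b)] $\nu\times\bE^{(0)}=0$ on all of $\p\Sigma_c$;
\item[(c)] $\int_{\Sigma_c}(\bJ^{(0)}+\sigma_c\mu_c\Bv\times\bH^{(0)})\cdot\nabla\varphi=0$ for all $\varphi\in H^1(\Sigma_c)$ with $\nabla\cdot(\sigma_c\nabla\varphi)=0$.
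\end{enumerate}
\end{prop}

\begin{proof}
Now $\bE^{(0)}=\nabla u$ in $\RR^3$, and (b) means that $u$ is constant on $\p\Sigma_c$. By Lemma \ref{le:energy} this is equivalent to (a). Arguing as for \eqref{eq:div}, we find
\begin{equation}\label{eq:core}
\int_{\Sigma_c}\big(\sigma_c\nabla u+\sigma_c\mu_c\Bv\times\bH^{(0)}+\bJ^{(0)}\big)\cdot\nabla\varphi=0,\qquad\varphi\in H^1(\Sigma_c).
\end{equation}
So (c) says that $\int_{\Sigma_c}\sigma_c\nabla u\cdot\nabla\varphi=0$ whenever $\nabla\cdot(\sigma_c\nabla\varphi)=0$. This means $u\in H^1_0(\Sigma_c)+\CC$, which is (b).
\end{proof}

\begin{rem}
Rotation alone produces an electrostatic part, by the classical effect of unipolar induction (cf.\ \cite{Bac}). In Proposition \ref{prop:E}, let $\Sigma_c$ and $\sigma_c$ be symmetric about the $x_3$-axis, let $\Bv=\varpi\,\Be_3\times\Bx$ in $\Sigma_c$ with a constant $\varpi\neq0$, and let $\nabla\cdot\bJ^{(0)}=0$ in $\RR^3$. Write $\langle\cdot\rangle$ for the average over rotations about the axis. Then $\Bv\times\langle\mu\bH^{(0)}\rangle=\varpi\nabla\psi$ in $\Sigma_c$, where $2\pi\psi(\Bx)$ is the steady magnetic flux through the parallel circle containing $\Bx$. Averaging \eqref{eq:core} shows that $\langle u\rangle+\varpi\psi$ is constant in $\Sigma_c$. Thus, whatever the anomalies, \eqref{eq:E} holds unless $\psi$ is constant on $\p\Sigma_c$.
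\end{rem}

\section{An interior transmission problem}\label{sec:itp}

\begin{lem}\label{le:itp}
Let $B$ be a bounded Lipschitz domain with connected boundary, and let $(\Ge_1,\mu_1,\sigma_1)\ne(\Ge_2,\mu_2,\sigma_2)$ be triples of positive constants. Put $a_j:=\sigma_j-\lambda\Ge_j$. If $\lambda=i\omega$ with $\omega>0$ sufficiently small, then the only solution in $H(\mathrm{curl},B)$ of
\begin{equation}\label{eq:itp}
\begin{cases}
\nabla\times\bE_j=\lambda\mu_j\bH_j,\quad\nabla\times\bH_j=a_j\bE_j&\text{in }B,\quad j=1,2,\\
\nu\times\bE_1=\nu\times\bE_2,\quad\nu\times\bH_1=\nu\times\bH_2&\text{on }\p B,
\end{cases}
\end{equation}
is the trivial one.
\end{lem}

\begin{proof}
Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(B)$, and let $V$ be the space of divergence-free fields in $H_0(\mathrm{curl},B)$. The embedding of $V$ in $L^2$ is compact, and since $\p B$ is connected, $\|\Be\|\le C\|\nabla\times\Be\|$ on $V$; see \cite{ABDG}. Set
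\[
\Be:=\bE_1-\bE_2\in V,\quad \Bh:=\bH_1-\bH_2\in V,\quad m:=\mu_1-\mu_2,\quad b:=a_1-a_2 .
\]

\emph{Case 1: $m=0$.} Then $b\neq0$ for $\lambda=i\omega\ne0$. With $p:=\lambda\mu_1$ and $\mathbf g:=\nabla\times\nabla\times\Be$, we have
\[
\nabla\times\Be=p\Bh\in V,\qquad \mathbf g-pa_1\Be=pb\,\bE_2,\qquad\|\Be\|\le C^2\|\mathbf g\| .
\]
Test $\nabla\times\nabla\times\bE_2=pa_2\bE_2$ with $\Be$ and integrate by parts twice. This gives
\[
(\mathbf g-pa_1\Be,\ \mathbf g-\overline{pa_2}\,\Be)=0 .
\]
As $pa_j=\Ocal(\omega)$, for small $\omega$ we conclude that $\mathbf g=0$. Hence $\Be=0$, $\bE_2=0$, and all the fields vanish.

\emph{Case 2: $(\Ge_1,\sigma_1)=(\Ge_2,\sigma_2)$.} Repeat Case 1, interchanging $\bE_j$ with $\bH_j$ and $\lambda\mu_j$ with $a_j$.

\emph{Case 3: $m\ne0$ and $(\Ge_1,\sigma_1)\neq(\Ge_2,\sigma_2)$.} We now allow any $\lambda\in\CC$ with $\lambda ba_1a_2\ne0$. Subtracting the equations in \eqref{eq:itp} gives
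\begin{equation}\label{eq:back}
b\,\bE_2=\nabla\times\Bh-a_1\Be,\qquad\lambda m\,\bH_2=\nabla\times\Be-\lambda\mu_1\Bh .
\end{equation}
With $c:=\mu_1a_1-\mu_2a_2$, the equations for $(\bE_2,\bH_2)$ become
\begin{equation}\label{eq:pencil}
\begin{split}
\nabla\times\nabla\times\Be&=\frac{\lambda}{b}\big(c\,\nabla\times\Bh-ma_1a_2\,\Be\big),\\
\nabla\times\nabla\times\Bh&=\frac1m\big(c\,\nabla\times\Be-\lambda b\mu_1\mu_2\,\Bh\big).
\end{split}
\end{equation}
Conversely, a solution $(\Be,\Bh)\in V^2$ of \eqref{eq:pencil} gives a solution of \eqref{eq:itp} through \eqref{eq:back}. The right sides in \eqref{eq:pencil} are divergence free and $H_0(\mathrm{curl},B)=V\oplus\nabla H_0^1(B)$, so it suffices to test with elements of $V$. For the inner product $(\nabla\times\cdot,\nabla\times\cdot)$ on $V$, the system thus reads $(I-\mathcal K(\lambda))(\Be,\Bh)=0$. Here $\mathcal K(\lambda)$ is compact on $V^2$, and it extends holomorphically wherever $\lambda/b$ does.

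If $\sigma_1\neq\sigma_2$, then $\mathcal K$ is holomorphic near $0$. At $\lambda=0$ the first equation forces $\Be=0$, and then the second forces $\Bh=0$. Hence $I-\mathcal K(\lambda)$ is invertible near $0$.

If $\sigma_1=\sigma_2=\sigma$, then $\lambda/b=1/(\Ge_2-\Ge_1)$ and $\mathcal K$ is entire. Consider a solution of \eqref{eq:itp} at $\lambda_*:=\sigma/(\Ge_1+\Ge_2)+i$. The number
\[
\mu_j^{-1}\|\nabla\times\bE_j\|^2-\lambda_*a_j\|\bE_j\|^2=\lambda_*\big[(\bH_j,\nabla\times\bE_j)-(\nabla\times\bH_j,\bE_j)\big]
\]
depends only on the tangential traces, so it is the same for $j=1,2$. Since
\[
\Im(\lambda_*a_1)=-\Im(\lambda_*a_2)=\sigma\,\frac{\Ge_2-\Ge_1}{\Ge_1+\Ge_2}\ne0,
\]
comparing imaginary parts gives $\bE_1=\bE_2=0$. Thus $I-\mathcal K(\lambda_*)$ is invertible. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, invertibility fails only on a closed discrete subset of $\CC$. In particular it holds in a punctured neighbourhood of $0$.
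\end{proof}

\section{Unique recovery results}\label{sec:unique}

In this section $\Dscr_1$ and $\Dscr_2$ are two configurations, whose data carry the superscripts $(1)$ and $(2)$, and $(\bE_j,\bH_j)$ is a geomagnetic field of $\Dscr_j$. No relation between the two sources is assumed. Suppose that
\begin{equation}\label{eq:data}
\nu\times\bH_1=\nu\times\bH_2\quad\text{on }\Gamma\times\Ical .
\end{equation}
Analyticity extends this equality to $\widetilde\Gamma$, and uniqueness for the exterior Maxwell problem \cite{CK} makes the fields equal outside $\widetilde\Gamma$. By Lemma \ref{le:ucp},
\begin{equation}\label{eq:G}
(\bE_1,\bH_1)=(\bE_2,\bH_2)\quad\text{in }G\times\Ical,
\end{equation}
where $G$ is the unbounded component of $\Omega\setminus\overline{D^{(1)}\cup D^{(2)}}$.

\subsection{Uniqueness in recovering arbitrary anomalies}

\begin{thm}\label{thm:main}
If \eqref{eq:data} holds and the common record satisfies \eqref{eq:E}, then $\Dscr_1=\Dscr_2$. That is, the numbers of anomalies agree and, after relabelling,
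\[
D_l^{(1)}=D_l^{(2)},\qquad\Ge_l^{(1)}=\Ge_l^{(2)},\qquad\mu_l^{(1)}=\mu_l^{(2)},\qquad\sigma_l^{(1)}=\sigma_l^{(2)}\qquad\text{for all }l.
\]
\end{thm}

\begin{proof}
Choose $\omega_n\to0$ in $\Ical$ along which $\|\nu\cdot\bE_1\|_{L^2(\Gamma)}$ is bounded below by a positive number and $\bE_j\to\nabla u_j$ as in Lemma \ref{le:limit}. Neither $u_1$ nor $u_2$ is constant outside $\overline\Sigma$. By \eqref{eq:G} and continuity, we may add a constant to $u_2$ so that $u_1=u_2$ on $\overline G\cap\Omega$.

Fix an anomaly $D_l^{(1)}$, and let $Y$ be the component of the compact set $\RR^3\setminus G$ that contains it. The closed core, and each closed anomaly of either configuration, is contained in $Y$ or disjoint from it. Since $G$ is connected, so is $\RR^3\setminus Y$. Recall that $\RR^3$ is unicoherent: two closed connected sets that cover it have connected intersection \cite{Kur}. Hence $\p Y$ is connected. Furthermore,
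\[
\p Y\subset\p G\subset\p\Sigma_c\cup\big(\p D^{(1)}\cup\p D^{(2)}\big),
\]
and the two compact sets on the right are disjoint. We cannot have $\p Y\subset\p\Sigma_c$, because $Y\cap\Omega$ would then be a nonempty, bounded, open and closed subset of $\Omega$. Thus $\p Y\subset\p D^{(1)}\cup\p D^{(2)}$.

At each point of $\p Y$, the common value of $u_1$ and $u_2$ is one of the finitely many constants taken by $u_1$ on $D^{(1)}$ or by $u_2$ on $D^{(2)}$. By continuity and connectedness, $u_2$ is constant on $\p Y$.

If $Y$ contained the core, Lemma \ref{le:energy} with $O=\RR^3\setminus Y$ would make $u_2$ constant outside $\overline\Sigma$, which is false. So $Y\subset\Omega$, and Lemma \ref{le:energy} applied to the interior of $Y$ gives $\nabla u_2=0$ in $D_l^{(1)}$. If $D^{(1)}_l\setminus\overline{D^{(2)}}$ were nonempty, Lemma \ref{le:ucp} in $\Omega\setminus\overline{D^{(2)}}$ would again make $u_2$ constant outside $\overline\Sigma$. We conclude that $D^{(1)}\subset\overline{D^{(2)}}$ and, by symmetry, $D^{(2)}\subset\overline{D^{(1)}}$. Each $D^{(j)}$ is the interior of its closure. Therefore $D^{(1)}=D^{(2)}=:D$, and the components $D_l$ agree.

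Now $G=\Omega\setminus\overline D$. By \eqref{eq:G}, the two fields solve \eqref{eq:itp} in each $D_l$ with $\lambda=i\omega_n$. They are nontrivial there by Lemma \ref{le:ucp}, since $\nu\cdot\bE_1(\cdot,\omega_n)\not\equiv0$ on $\Gamma$. For large $n$, Lemma \ref{le:itp} shows that the two triples of parameters in $D_l$ coincide.
\end{proof}

\begin{rem}
The proof that $D^{(1)}=D^{(2)}$ uses only that the parameters in the anomalies are bounded and that $\sigma$ is uniformly positive there. The shapes are thus determined for inhomogeneous and anisotropic anomalies as well.
\end{rem}

\begin{rem}
Let $\bE,\bH$ be the Fourier transforms of time-dependent fields $\mathcal E,\mathcal H\in L^1(\RR_+;L^2_{loc}(\Omega))$. Then \eqref{eq:E} means that $\int_0^\infty\mathcal E(\cdot,t)\,dt$ does not vanish identically outside $\overline\Sigma$. In that case Theorem \ref{thm:main} gives uniqueness for the time-dependent problem posed in \cite{DLL1}: the record $(\mathcal H-\mathcal H_0)|_{\Gamma\times\RR_+}$ determines $\bigcup_l(D_l;\Ge_l,\mu_l,\sigma_l)$.
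\end{rem}

\subsection{Uniqueness without the electrostatic condition}

Call $\Dscr_1,\Dscr_2$ \emph{non-overlapping} if any two domains $D^{(1)}_l$, $D^{(2)}_{l'}$ either coincide or have disjoint closures. The configurations $D_l^{(j)}=\delta B+\Bz_l^{(j)}$ of \cite{DLL1} have this property as soon as $\delta\operatorname{diam}B$ is smaller than all nonzero distances between the centres.

\begin{thm}\label{thm:small}
Let $\Dscr_1$ and $\Dscr_2$ be non-overlapping.
\begin{enumerate}
\item[(i)] If \eqref{eq:data} holds and $\nu\times\bH_1(\cdot,\omega)\not\equiv0$ on $\Gamma$ for $\omega\in\Ical$, then $\Dscr_1=\Dscr_2$.
\item[(ii)] Suppose instead that all $\mu_l^{(j)}\ne\mu_0$, that $\nu\cdot\bH_1=\nu\cdot\bH_2$ on $\Gamma\times\Ical$, and that $\limsup_{\omega\to0}\|\nu\cdot\bH_1\|_{L^2(\Gamma)}>0$. Then the two configurations have the same domains and the same permeabilities.
\end{enumerate}
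\end{thm}

\begin{proof}
Here $G=\Omega\setminus\overline{D^{(1)}\cup D^{(2)}}$. Let $P$ be a domain of either configuration.

(i) By \eqref{eq:G}, the flux of $\Re(\bE_j\times\overline{\bH_j})$ through $\p P$ is the same for $j=1,2$. Hence
\[
\int_P\sigma^{(1)}|\bE_1|^2=\int_P\sigma^{(2)}|\bE_2|^2 .
\]
If $P$ belonged to only one configuration, the corresponding field would vanish in $P$, and so on $\Gamma$ by Lemma \ref{le:ucp}. Thus the domains agree. Lemma \ref{le:itp} gives the parameters as before.

(ii) Take limits $\nabla w_j$ of $\bH_j$ along a common sequence, with $\p_\nu w_1\not\equiv0$ on $\Gamma$. Analyticity and uniqueness for the exterior Neumann problem give $w_1=w_2$ in $G$, after adding a constant. In each $P$ both functions are harmonic with the same trace. So $w_1=w_2=:w$ in $\Omega$, and $\nabla\cdot((\mu^{(1)}-\mu^{(2)})\nabla w)=0$. Testing with $\bar w$, cut off near $\overline P$, we get
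\[
(\mu^{(1)}-\mu^{(2)})\big|_P\int_P|\nabla w|^2=0 .
\]
If $w$ were constant in $P$, it would be harmonic in $G\cup\overline P$ and hence constant in $G$. Therefore $\mu^{(1)}=\mu^{(2)}$ in $\Omega$, and the assertion follows.
\end{proof}

\section{Non-uniqueness without the electrostatic condition}\label{sec:counter}

\begin{thm}\label{thm:counter}
Let $\Ge_s=\Ge_0$, and let $(\Ge_j,\mu_j,\sigma_j)$, $j=1,2$, be any triples of positive constants, equal or not, with $\mu_j\ne\mu_0$. There exist a ball $\Sigma$, a smooth core $\Sigma_c$, two different smooth domains $D_1,D_2\Subset\Sigma_s$ with closures diffeomorphic to a closed ball, and geomagnetic fields $(\bE_j,\bH_j)$ of the configurations $\{(D_j;\Ge_j,\mu_j,\sigma_j)\}$, with the following properties. The fields are generated by currents $\bJ_j(\cdot,\omega)\in L^2(\Sigma_c)$, the fields and currents are real-analytic in $\omega\in\RR$, and in $\RR^3\setminus\overline\Sigma$ one has
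\[
(\bE_1,\bH_1)=(\bE_2,\bH_2)\quad\text{for all }\omega\in\RR,\qquad\bH_1(\cdot,0)\not\equiv0 .
\]
\end{thm}

The anomalies will be two crossing spherical layers. Each has a small hole that lies inside the other sphere. The wave scattered by the hole of one layer is imitated, in the other configuration, by the mirror image of a current in the core.

\subsection{Azimuthal fields}

Choose units with $\Ge_0=\mu_0=1$, and let $\Sigma=\{|\Bx|<2\}$. A field is \emph{azimuthal} if it has the form $A(\rho,x_3)\Be_\phi$ in cylindrical coordinates $(\rho,\phi,x_3)$. Such fields are divergence free. In this section and in the appendices, all spaces of vector fields consist of azimuthal fields. For an axisymmetric medium put
\[
L:=\nabla\times\mu^{-1}\nabla\times\ -\ (\omega^2\Ge+i\omega\sigma).
\]
If $L\bA=\bJ$, then
\begin{equation}\label{eq:EH}
\bE=i\omega\bA,\qquad\bH=\mu^{-1}\nabla\times\bA
\end{equation}
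solve the differential equations in \eqref{eq:maxwell} with $\Bv=0$. In vacuum, $L$ acts on azimuthal fields as $L_0=-\Delta-\omega^2$. Let $\Rcal_0$ be convolution with $e^{i\omega|\Bx|}/(4\pi|\Bx|)$. We call $\bA\in H^1_{loc}(\RR^3)$ \emph{outgoing} if it is the image under $\Rcal_0$ of a compactly supported distribution. This property is unaffected by changes of $\bA$ on compact sets, and for real $\omega\neq0$ it implies the radiation condition for \eqref{eq:EH}. The following standard fact is proved in Appendix \ref{app:A}.

\begin{lem}\label{le:forward}
Let the parameters be positive constants in an axisymmetric Lipschitz domain compactly contained in $\Sigma$, and let the rest of space be vacuum. For $\omega\in\RR$ and $\bJ\in L^2(\Sigma)$, the equation $L\bA=\bJ$ has a unique outgoing solution $\Rcal(\omega)\bJ$. The operators $\Rcal(\omega):L^2(\Sigma)\to H^1(\Sigma)$ extend to a holomorphic family of compact operators on a complex neighbourhood of $\RR$.
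\end{lem}

\subsection{The anomalies and the core}

Let $\Bc_1=(0,0,5/6)$ and $\Bc_2=-\Bc_1$. Put $r_j:=|\Bx-\Bc_j|$ and $s_j:=-\log r_j$, and let $\theta_j$ be the angle between $\Bx-\Bc_j$ and $-\Bc_j$. Throughout, $\{j,k\}=\{1,2\}$. For small $\delta>0$, consider the full layer $\widetilde D_j:=\{0<s_j<\delta\}$. Choose a smooth axisymmetric domain $D_j$, with closure diffeomorphic to a closed ball, such that
\[
\widetilde D_j\cap\{\theta_j>6\delta\}\subset D_j\subset\widetilde D_j\cap\{\theta_j>5\delta\}.
\]
We also need the sets
\begin{gather*}
N_j:=\{|s_j|<2\delta,\ \theta_j<7\delta\},\qquad C_j:=\{s_j\ge2\delta,\ \theta_j\le7\delta\}\cup\{\Bc_j\},\\
Z_j:=C_j\cup\{r_1\le\tfrac12\}\cup\{r_2\le\tfrac12\},\qquad G:=\{r_1>1,\ r_2>1\}.
\end{gather*}
The neighbourhood $N_j$ of the hole lies within $\Ocal(\delta)$ of the point $-\Bc_j/5$, at which $r_k=2/3$ and $\theta_k=0$. For small $\delta$ we have
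\begin{equation}\label{eq:geom}
\overline{N_j}\subset\{\tfrac12<r_k<1\},\qquad Z_j\cap N_j=\emptyset,\qquad(Z_1\cup Z_2)\cap\overline{D_1\cup D_2}=\emptyset .
\end{equation}
Only the relation $C_j\cap\overline{D_k}=\emptyset$ needs comment. The cone $C_j$ meets the closure of $\widetilde D_k$ only within $\Ocal(\delta)$ of $-\Bc_k/5$. There $r_j=2/3+\Ocal(\delta)$ and $r_k=1+\Ocal(\delta)$, so that $\theta_k\le\frac23\cdot7\delta+\Ocal(\delta^2)<5\delta$.

The set $Z_1\cup Z_2$ has the form $\{|x_3|\le4/3,\ \rho\le g(x_3)\}$ with $g$ continuous. We take for $\Sigma_c$ a slightly larger smooth solid of revolution of the same kind, whose closure still misses $\overline{D_1\cup D_2}$. The core is thus a dumbbell whose neck passes through both holes.

Let $L_j$ and $\widetilde L_j$ be the operators $L$ for the media with parameters $(\Ge_j,\mu_j,\sigma_j)$ in $D_j$ and in $\widetilde D_j$, respectively, and vacuum elsewhere. Let $\Rcal_j$ be the solution operator of $L_j$. The next lemma, proved in Appendix \ref{app:B}, compares the full layer with vacuum. Part (iii) is the mirror property, and is the only place where $\mu_j\ne\mu_0$ is used.

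\begin{lem}\label{le:trans}
There are continuous linear operators $\sT_j$ on $H^1_{loc}(\RR^3\setminus\{\Bc_j\})$ and $\sS_j$ on $L^2_{loc}(\RR^3\setminus\{\Bc_j\})$, entire in $\omega$ and acting in the variable $s_j$ only, with the following properties.
\begin{enumerate}
\item[(i)] $\widetilde L_j\sT_j\bU=\sS_jL_0\bU$ in $\RR^3\setminus\{\Bc_j\}$ for $\bU\in H^2_{loc}$.
\item[(ii)] $\sT_j\bU=\bU$ and $\sS_j\bF=\bF$ in $\{s_j<0\}$. For $b>0$, the restriction of $\sS_j\bF$ to $\{0<s_j<b\}$ depends only on the restriction of $\bF$ to $\{|s_j|<b\}$.
\item[(iii)] Let $b>0$. Prescribe $\sS_j\bF$ in $\{0<s_j<b\}$, and prescribe $\bF$ in either one of the layers $\{0<\pm s_j<b\}$, both in $L^2$. Then there is a unique $\bF\in L^2$ in the other layer that fits these data. It is given by a bounded operator that is entire in $\omega$ and acts in $s_j$ only.
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem \ref{thm:counter}}

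\emph{Step 1: matched fields for the full layers.} Let $\xi=(\Bf_1,\Bf_2,t)$ belong to $X:=L^2(N_1)\times L^2(N_2)\times\CC$, with $\Bf_j$ extended by zero. By Lemma \ref{le:trans}(iii) with $b=2\delta$, there is a unique $\bF_j'\in L^2(N_j)$ such that $\sS_j\bF_j'=\Bf_j$ in $\{s_j<2\delta\}$. Thus
\begin{equation}\label{eq:F1}
\operatorname{supp}(\sS_j\bF_j'-\Bf_j)\subset C_j .
\end{equation}
Next apply Lemma \ref{le:trans}(iii) to $\sS_k$ with $b=\log2$. By \eqref{eq:geom}, there is a unique $\bF_j''$ supported in $\{1\le r_k\le2\}$ such that
\begin{equation}\label{eq:F2}
\sS_k(\bF_j'+\bF_j'')=0\quad\text{in }\{\tfrac12<r_k<1\}.
\end{equation}
The field $\bF_j''$ vanishes on the rays from $\Bc_k$ that miss $N_j$. By uniqueness with a smaller $b$, it also vanishes where $|s_k|<\inf_{N_j}s_k$. Its support therefore lies within $\Ocal(\delta)$ of the segment $\{\theta_k=0,\ 3/2\le r_k\le2\}$. This segment lies within distance $1/3$ of $\Bc_j$, since $r_k(\Bc_j)=5/3$. We now fix $\delta$ so small that \eqref{eq:geom} holds and
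\begin{equation}\label{eq:F3}
\operatorname{supp}\bF_j''\subset\{r_j<\tfrac12\}.
\end{equation}

The origin is interior to $C_1\cap C_2$. Fix a nonzero $\bF_0=F_0\Be_\phi\in L^2$ supported in $C_1\cap C_2$, with $F_0\ge0$. Let $\zeta$ be a smooth function vanishing near $0$ and equal to $1$ on $[1/3,\infty)$. Define
\[
\bF:=t\bF_0+\sum_{j=1}^2(\bF_j'+\bF_j''),\qquad\bU:=\Rcal_0\bF,\qquad\widetilde\bA_j:=\zeta(r_j)\,\sT_j\bU .
\]
By Lemma \ref{le:trans}, $\widetilde\bA_j$ is outgoing and
\begin{equation}\label{eq:match}
\widetilde\bA_1=\bU=\widetilde\bA_2\ \text{ in }G,\qquad\widetilde L_j\widetilde\bA_j=\Bf_j+\bJ_j\ \text{ in }\RR^3,
\end{equation}
where
\[
\bJ_j:=\zeta(r_j)\,\sS_j\bF+[L_0,\zeta(r_j)]\,\sT_j\bU-\Bf_j\in L^2 .
\]
We claim that $\bJ_j$ is supported in $Z_j$. It suffices to examine $\sS_j\bF-\Bf_j$ in $\{r_j>1/2\}$. There $\sS_j\bF_0$ and $\sS_j\bF_j'-\Bf_j$ vanish off $C_j$, by Lemma \ref{le:trans}(ii) and \eqref{eq:F1}. The term $\sS_j\bF_j''$ vanishes by \eqref{eq:F3}. Finally $\sS_j(\bF_k'+\bF_k'')=\bF_k''$ by \eqref{eq:F2}, and this field is supported in $\{r_k<1/2\}$. The claim follows. The map $\xi\mapsto\bJ_j$ is linear, bounded and entire in $\omega$.

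\emph{Step 2: opening the holes.} Let $\eta_j:=1-\kappa_1(s_j)\kappa_2(\theta_j)$, where $\kappa_1\in C_c^\infty(-2\delta,2\delta)$ equals $1$ near $[0,\delta]$, and $\kappa_2\in C_c^\infty(-7\delta,7\delta)$ equals $1$ near $[0,6\delta]$. Then $\eta_j=1$ off $N_j$, and the coefficients of $L_j$ and $\widetilde L_j$ agree near $\operatorname{supp}\eta_j$. Near $\p\widetilde D_j$ the function $\eta_j$ depends on $\theta_j$ only. For azimuthal $\bA\in H^1_{loc}$, the field $\nabla\eta_j\times\bA$ is therefore normal to $\p\widetilde D_j$, and $\nabla\times(\mu^{-1}\nabla\eta_j\times\bA)$ has no surface term. Hence
\begin{equation}\label{eq:comm}
\begin{split}
\widetilde L_j(\eta_j\bA)&=\eta_jL_j\bA+\Qcal_j\bA,\\
\Qcal_j\bA&:=\mu^{-1}\big(\nabla\eta_j\times(\nabla\times\bA)+\nabla\times(\nabla\eta_j\times\bA)\big),
\end{split}
\end{equation}
and $\Qcal_j:H^1(N_j)\to L^2(N_j)$ is bounded.

Let $\omega$ be real, put $\bA_j:=\Rcal_j\bJ_j$, and suppose that
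\begin{equation}\label{eq:fix}
\Bf_j=\Qcal_j\Rcal_j\bJ_j,\qquad j=1,2 .
\end{equation}
Since $\eta_j=1$ on $Z_j$, \eqref{eq:comm} gives $\widetilde L_j(\eta_j\bA_j)=\bJ_j+\Bf_j$. By \eqref{eq:match} and the uniqueness in Lemma \ref{le:forward}, $\eta_j\bA_j=\widetilde\bA_j$. As $\eta_j=1$ in $G$, we obtain
\begin{equation}\label{eq:same}
\bA_1=\bU=\bA_2\quad\text{in }G\supset\RR^3\setminus\overline\Sigma .
\end{equation}

\emph{Step 3: solving \eqref{eq:fix} for all frequencies.} The system \eqref{eq:fix} reads $\xi=\Bcal(\omega)\xi$, where
\[
\Bcal(\omega)\xi:=(\Qcal_1\Rcal_1\bJ_1,\ \Qcal_2\Rcal_2\bJ_2,\ t).
\]
By Lemma \ref{le:forward}, $\Bcal$ is a holomorphic family of compact operators on $X$, defined on a connected complex neighbourhood $W$ of $\RR$. The last component of $(I-\Bcal(\omega))\xi$ is always zero. So $I-\Bcal(\omega)$ is never surjective, and by the Fredholm alternative it is never injective.

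Let $n\ge1$ be the least dimension of its kernel on $W$, attained at $\omega_*$. Choose an operator $\Pcal$ of rank $n$ such that $I-\Bcal(\omega_*)+\Pcal$ is invertible. By the analytic Fredholm theorem, $(I-\Bcal+\Pcal)^{-1}$ is meromorphic on $W$. Away from its poles,
\[
\ker(I-\Bcal(\omega))\subset(I-\Bcal(\omega)+\Pcal)^{-1}\operatorname{ran}\Pcal ,
\]
and the minimality of $n$ forces equality. For a fixed $0\ne y\in\operatorname{ran}\Pcal$, the function $(I-\Bcal+\Pcal)^{-1}y$ is thus a nonzero meromorphic solution of $\xi=\Bcal\xi$. By the Weierstrass theorem, we may multiply it by a scalar meromorphic function that cancels exactly its zeros and poles. The result is a holomorphic, nowhere vanishing solution $\xi(\omega)$ of \eqref{eq:fix} on $W$. Define $(\bE_j,\bH_j)$ from $\bA_j$ by \eqref{eq:EH}. These fields are analytic in $\omega\in\RR$, in particular locally bounded as $\omega\to0$. By \eqref{eq:same} they agree outside $\overline\Sigma$.

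\emph{Step 4: the steady field is nonzero.} Let $\omega=0$, and suppose that $\nabla\times\bA_1=0$ outside $\overline\Sigma$. Then $\rho\,\bA_1\cdot\Be_\phi$ is constant there, and it is zero on the axis. Since $\bA_1=\bA_2$ is harmonic in $G$, it vanishes in $G$. Near the outer pole of $D_j$, the field $\bA_j$ vanishes on one side of $\p D_j$. It is therefore harmonic across $\p D_j$ there, and so vanishes in $D_j$. It follows that $-\Delta\bA_j=\bJ_j$ in $\RR^3$.

By \eqref{eq:geom}, $\bA_j$ is then harmonic in the connected open set $N_j$, which meets $D_j$. Thus $\bA_j=0$ in $N_j$, and \eqref{eq:fix} gives $\Bf_1=\Bf_2=0$. Now $\bU=t\Rcal_0\bF_0$ vanishes in $G$. The magnetic moment $\frac12\int\Bx\times\bF_0$ is nonzero, so $t=0$. This contradicts $\xi(0)\neq0$.\qed

\begin{rem}
The core was taken to be vacuum only for convenience. The same fields solve \eqref{eq:maxwell} with $\mu_c=\mu_0$ and any $\Ge_c$, $\sigma_c$, $\Bv$, once the additional terms are absorbed into $\bJ_j$. Since $\bE_j=\Ocal(\omega)$, condition \eqref{eq:E} fails, as Theorem \ref{thm:main} requires.
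\end{rem}

\section{Concluding remark}\label{sec:end}

One geomagnetic record with an electrostatic part identifies all the anomalies and all their material constants. For the problem \eqref{eq:ip}, in which the source is unknown, this hypothesis cannot be omitted.

Two narrower questions about overlapping configurations are not settled here. First, the currents in Theorem \ref{thm:counter} are chosen separately for the two configurations, and we do not claim that their anomaly-free fields $\bH_0$ agree. Second, a superposition of frequencies in that theorem gives equal records for all $t\in\RR$, but we do not claim that the fields can be made to vanish for $t<0$. It therefore remains possible that \eqref{eq:E} can be removed from Theorem \ref{thm:main} when the two configurations share one source, or when the fields start from rest.

\appendix

\section{Proof of Lemma \ref{le:forward}}\label{app:A}

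The operators $L$ and $\Rcal_0$ commute with rotations about the axis and with reflections in meridian planes, so they preserve azimuthal fields. Outgoing solutions correspond to solutions in $H^1(\Sigma)$ of
\[
\big(I+\Rcal_0(L-L_0)\big)\bA=\Rcal_0\bJ .
\]
At $\omega=0$ the operator on the left is invertible. Indeed, for a right side $\mathbf g\in H^1(\Sigma)$, the substitution $\bA=\mathbf g+\mathbf W$ turns the equation into $L\mathbf W=(L_0-L)\mathbf g$ with $\mathbf W\in\dot H^1(\RR^3)$. The Lax--Milgram theorem applies because $\|\nabla\times\mathbf W\|_{L^2}=\|\nabla\mathbf W\|_{L^2}$.

The operator is entire in $\omega$. It differs from its value at $0$ by a compact operator, since $\Rcal_0(\omega)-\Rcal_0(0)$ gains four derivatives locally and the remaining terms involve no derivative of $\bA$. For real $\omega\neq0$, the imaginary part of Green's identity for an outgoing solution of $L\bA=0$ is
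\[
\int\sigma|\bA|^2+\lim_{R\to\infty}\int_{|\Bx|=R}|\bA|^2=0 .
\]
Hence $\bA$ vanishes where the medium is not vacuum, and $\bA=\Rcal_0(L_0-L)\bA=0$. The operator is thus invertible on $\RR$, and so on a complex neighbourhood of $\RR$. Finally, $\Rcal_0:L^2(\Sigma)\to H^1(\Sigma)$ is compact.\qed

\section{Proof of Lemma \ref{le:trans}}\label{app:B}

We drop the index $j$ from the coordinates and operators, and write $\bA=r^{-1/2}v(s,\theta)\Be_\phi$. In each of the regions $s<0$, $0<s<\delta$ and $s>\delta$,
\begin{equation}\label{eq:radial}
\widetilde L\bA=\mu^{-1}r^{-5/2}\big(-\p_s^2+q(s)+\Lambda\big)v\,\Be_\phi,\qquad q(s):=\tfrac14-\mu(\omega^2\Ge+i\omega\sigma)e^{-2s},
\end{equation}
where $\Lambda:=-(\sin\theta)^{-1}\p_\theta\sin\theta\,\p_\theta+(\sin\theta)^{-2}$. The transmission conditions state that $v$ and $\mu^{-1}(\p_sv-v/2)$ are continuous at $s=0$ and $s=\delta$.

Consider first one interface at $s=0$. Let $\mu_\mp$ and $q_\mp$ be the coefficients to its left and right, with $q_\pm$ extended to $\RR$ by their formulas. Put $m:=\mu_+/\mu_-$, $\alpha:=(1+m)/2$ and $\beta:=(1-m)/2$. Let $K$ solve the Goursat problem
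\begin{gather*}
K_{ss}-K_{yy}=\big(q_+(s)-q_-(y)\big)K,\qquad K(0,0)=\beta/2,\\
2\frac{d}{ds}K(s,s)=\alpha\big(q_+(s)-q_-(s)\big),\qquad2\frac{d}{ds}K(s,-s)=\beta\big(q_+(s)-q_-(-s)\big).
\end{gather*}
Successive approximation in the variables $s\pm y$ gives a solution that is smooth on $\RR^2$ and entire in $\omega$; cf.\ \cite[Chapter 1]{Mar}. Define
\[
T_0f(s):=\alpha f(s)+\beta f(-s)+\int_{-s}^sK(s,y)f(y)\,dy,\qquad s\in\RR .
\]
Differentiation and two integrations by parts give
\[
(T_0f)''-T_0(f'')=2f(s)\frac{d}{ds}K(s,s)+2f(-s)\frac{d}{ds}K(s,-s)+\int_{-s}^s(K_{ss}-K_{yy})f\,dy .
\]
The right side equals $q_+T_0f-T_0(q_-f)$. Thus $(-\p_s^2+q_+)T_0=T_0(-\p_s^2+q_-)$. At $s=0$ we have $T_0f=f$ and $(T_0f)'-\frac12T_0f=m(f'-\frac12f)$, which are the transmission conditions.

Let $T_\delta$ be the corresponding operator for the interface $s=\delta$, with constants $\alpha',\beta'$. Set
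\[
\Tcal f:=f\ \text{ for }s<0,\qquad\Tcal f:=T_0f\ \text{ for }0<s<\delta,\qquad\Tcal f:=T_\delta T_0f\ \text{ for }s>\delta .
\]
For every $b>0$, this operator is bounded on $L^2(-b,b)$ and on $H^1(-b,b)$, and it is entire in $\omega$. Define
\[
\sT(r^{-1/2}v\,\Be_\phi):=r^{-1/2}(\Tcal v)\Be_\phi,\qquad\sS(r^{-5/2}g\,\Be_\phi):=\mu^{-1}r^{-5/2}(\Tcal g)\Be_\phi .
\]
Since $\Tcal$ commutes with angular differentiation, these operators have the stated continuity. By \eqref{eq:radial}, property (i) holds for smooth $\bU$, and it follows in general by density. Property (ii) is clear from the formulas.

For (iii), note that for $s>\delta$,
\[
\Tcal f(s)=\alpha'\big(\alpha f(s)+\beta f(-s)\big)+\beta'\big(\alpha f(2\delta-s)+\beta f(s-2\delta)\big)+\int_{-s}^s\widetilde K(s,y)f(y)\,dy ,
\]
with $\widetilde K$ locally bounded and entire in $\omega$. Here $\alpha,\alpha'>0$, and $\beta\ne0$ because $\mu_j\neq1$. Regard either $f(s)$ or $f(-s)$, $0<s<b$, as the unknown, and solve successively on $(0,\delta)$, $(\delta,3\delta)$, $(3\delta,5\delta)$, and so on. On each interval after the first, the point $|s-2\delta|$ belongs to an earlier interval, so the shifted terms are known. Each step is then a Volterra equation of the second kind with a bounded kernel and a nonzero constant leading coefficient. Its unique $L^2$ solution is given by the Neumann series and is entire in $\omega$. Finitely many steps reach $b$.\qed

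\end{document}
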